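\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Morse index formula]{A short proof of the Morse index formula\\ for radial Lane-Emden solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be a radial solution, with $m$ nodal regions, of
\[
-\Delta u=|u|^{p-1}u\ \mbox{ in }B,\qquad u=0\ \mbox{ on }\partial B,
\]
where $B\subset\R^N$ is the unit ball and $N\geq3$. De Marchis, Ianni and Pacella showed that $u_p$ has Morse index $m+N(m-1)$ when $p$ is slightly smaller than $\frac{N+2}{N-2}$. We derive this formula from one energy identity, Sturm's zero counting and Hardy's inequality. The proof needs no blow-up analysis and gives an explicit interval of exponents.
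\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
-\Delta u=|u|^{p-1}u & \mbox{ in }B\\
u=0 & \mbox{ on }\partial B
\end{array}\right.
\end{equation}
in the unit ball $B\subset\R^N$, with $N\geq3$ and $1<p<p_S:=\frac{N+2}{N-2}$. To a solution $u_p$ one associates the operator
\[
L_p:=-\Delta-V_p,\qquad V_p:=p|u_p|^{p-1},
\]
with Dirichlet boundary conditions. The \emph{Morse index} $\mathsf{m}(u_p)$ is the total multiplicity of its negative eigenvalues, and $u_p$ is \emph{nondegenerate} if $0$ is not an eigenvalue.

Suppose that $u_p$ is radial and has $m$ nodal regions. Then exactly $m$ negative eigenvalues have radial eigenfunctions \cite{BW,HRS}. Refining an argument of Aftalion and Pacella \cite{AP}, De Marchis, Ianni and Pacella \cite{DIP} found $N(m-1)$ further ones, and their main theorem says that there are no others when $p$ is near $p_S$. We give a short proof of that theorem, in the following quantitative form.

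\begin{theorem}\label{main}
Let $N\geq3$, $m\geq1$, and let $u_p$ be a radial solution of \eqref{problem} with $m$ nodal regions. If
\begin{equation}\label{range}
0<p_S-p\leq\frac{4}{(N-2)\,\big(8m(N+1)+1\big)},
\end{equation}
then $u_p$ is nondegenerate and
\begin{equation}\label{formula}
\mathsf{m}(u_p)=m+N(m-1).
\end{equation}
\end{theorem}

We know of two earlier proofs of \eqref{formula}. The one in \cite{DIP} starts from the bubble towers of Pistoia and Weth \cite{PW} and shows that $u_p$, rescaled in any of its nodal regions, converges to the standard bubble. It then replaces $B$ by annuli and finds the limit of the first eigenvalue of a weighted operator. The other is due to Amadori and Gladiali \cite{AG}, who treat the more general H\'enon problem and also obtain nondegeneracy near $p_S$. They do not need to know the bubble tower shape in advance, and they use a singular eigenvalue problem in place of the annuli. However, they too carry out a blow-up analysis in every nodal region and then pass to the limit in the eigenvalues. Neither theorem comes with an explicit range of $p$.

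Our starting point is that these limits are not needed. Decompose $L_p$ in spherical harmonics. Degrees $0$ and $1$ contribute $m$ and $N(m-1)$ to the index for every $p\in(1,p_S)$, so the whole difficulty is to exclude the degrees $k\geq2$. By Hardy's inequality, for this it is enough that
\begin{equation}\label{goal}
|x|^2V_p(x)<\frac{(N-2)^2}{4}+2N=\frac{(N+2)^2}{4}\qquad\mbox{in }B.
\end{equation}
We shall prove that, for every $p\in(1,p_S)$,
\begin{equation}\label{bound}
|x|^2V_p(x)\leq\frac{N(N+2)}{4}\left(1+8m\,\frac{p_S-p}{p-1}\right)^2\qquad\mbox{in }B.
\end{equation}
Since $N<N+2$, this gives \eqref{goal} near $p_S$. The reason for \eqref{bound} is that, in Emden-Fowler variables, $u_p$ becomes an oscillator which starts with zero energy and gains energy at a rate proportional to $p_S-p$. It makes only $m$ swings, so its energy stays small.

The tools are classical. The change of variables goes back to Emden and Fowler \cite{F}, and was used near the critical exponent to construct bubble towers in \cite{DDM,CD}. Comparing a linearized potential with the Hardy constant is a standard test of stability, see for instance \cite{BV}. The counts in degrees $0$ and $1$, and the use of the functions $\frac{2}{p-1}u_p+ru_p'$ and $u_p'$ to obtain them, are also known: see \cite{AP,HRS,DIP,AG2}, and \cite{CW} for other nonlinearities. We prove them again to keep the note self-contained. What we add is the direct estimate \eqref{bound}, and the observation that its constant is small enough to settle the problem. A bound $|x|^2V_p\leq C$ does appear in \cite[Section 3]{DIP}, but there it is a consequence of the blow-up analysis and $C$ is not specified.

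In Section \ref{sec:bound} we prove \eqref{bound} and count the zeros of the two functions above. Section \ref{sec:spectrum} relates zeros to negative eigenvalues, and Section \ref{sec:proof} concludes. Apart from Hardy's inequality, we use only textbook facts on elliptic regularity, spherical harmonics and the min-max principle.

\tableofcontents

\section{A pointwise bound for the radial solutions}\label{sec:bound}

Fix $p\in(1,p_S)$ and a radial solution $u=u_p$ with $m$ nodal regions, regarded as a function of $r=|x|$. Then $u\in C^2[0,1]\cap C^3(0,1]$ and
\begin{equation}\label{ode}
u''+\frac{N-1}{r}u'+|u|^{p-1}u=0,\qquad u'(0)=u(1)=0.
\end{equation}
By uniqueness for the Cauchy problem the zeros of $u$ in $(0,1]$ are simple. We call them $r_1<\dots<r_m=1$; in particular $u'(1)\neq0$.

\begin{lemma}\label{lem:derivative}
The function $u'$ has exactly $m-1$ zeros in $(0,1)$.
\end{lemma}

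\begin{proof}
For $r\in(0,r_1]$ we have $r^{N-1}u'(r)=-\int_0^r|u|^{p-1}u\,s^{N-1}ds\neq0$. At a critical point in $(r_i,r_{i+1})$ we have $uu''=-|u|^{p+1}<0$, so $|u|$ has a strict local maximum there. Such a point exists by Rolle's theorem. It is unique, since between two of them $|u|$ would have a local minimum.
\end{proof}

Set
\[
h:=\frac{N-2}{2},\qquad \eps:=\frac{p_S-p}{p-1}>0,\qquad a:=\frac{2}{p-1}=h(1+\eps).
\]

\begin{proposition}\label{prop:bound}
The function $z:=au+ru'$ has exactly $m$ zeros in $(0,1)$, and \eqref{bound} holds.
\end{proposition}

\begin{proof}
For $t\leq0$ let $v(t):=e^{at}u(e^t)$. With $r=e^t$ we have
\begin{equation}\label{dictionary}
v'(t)=r^az(r),\qquad |v(t)|^{p-1}=r^2|u(r)|^{p-1},
\end{equation}
and \eqref{ode} becomes
\begin{equation}\label{EF}
v''-2h\eps\,v'-bv+|v|^{p-1}v=0,\qquad b:=h^2(1-\eps^2)\leq h^2.
\end{equation}
Both $v$ and $v'$ are $O(e^{at})$ as $t\to-\infty$. Multiplying \eqref{EF} by $2v'$ and integrating, we therefore get
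\begin{equation}\label{energy}
v'(t)^2+\frac{2}{p+1}|v(t)|^{p+1}=b\,v(t)^2+4h\eps\int_{-\infty}^tv'(s)^2\,ds.
\end{equation}

\medskip
\emph{STEP 1. The function $v$ has exactly one critical point in each of its $m$ nodal intervals.}

The integral in \eqref{energy} is positive, because $v$ tends to $0$ at $-\infty$ and does not vanish for $t<\log r_1$. So at any critical point of $v$, by \eqref{EF} and \eqref{energy},
\[
vv''=bv^2-|v|^{p+1}<\Big(\frac{2}{p+1}-1\Big)|v|^{p+1}\leq0.
\]
Thus every critical point lies in a nodal interval and is a strict local maximum of $|v|$. As in Lemma \ref{lem:derivative}, each nodal interval contains at most one. It contains at least one, since $v$ tends to $0$ at both of its ends. By \eqref{dictionary}, this also proves the assertion on $z$.

\medskip
\emph{STEP 2. Proof of \eqref{bound}.}

Define the finite positive numbers
\[
M:=\sup_{t\leq0}|v|,\qquad R:=\sup_{t\leq0}\Big((v')^2+\frac{2}{p+1}|v|^{p+1}\Big)^{1/2}.
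\]
By STEP 1, in each nodal interval $|v|$ rises once and falls once. Hence $\int_{-\infty}^0|v'|\,dt\leq2mM$. Since $|v'|\leq R$, the integral in \eqref{energy} is at most $2mMR$, and so
\[
R^2\leq h^2M^2+8m\eps\,hMR.
\]
It follows that $R\leq(1+8m\eps)hM$. Indeed this is obvious if $R\leq hM$, and otherwise we bound $h^2M^2$ by $hMR$ and divide by $R$. As $\frac{2}{p+1}M^{p+1}\leq R^2$, we conclude from \eqref{dictionary} that
\[
r^2V_p(r)\leq pM^{p-1}\leq\frac{p(p+1)}{2}\,h^2(1+8m\eps)^2.
\]
This gives \eqref{bound}, because $p<p_S$ and $\frac{p_S(p_S+1)}{2}h^2=\frac{N(N+2)}{4}$.
\end{proof}

\section{Decomposition of the spectrum and counting of zeros}\label{sec:spectrum}

Let $X$ be the space of radial functions in $H^1_0(B)$, regarded as functions of $r$. Since $N\geq3$, the space $C_c^\infty(0,1)$ is dense in $X$, and Hardy's inequality reads
\begin{equation}\label{Hardy}
\int_0^1(\phi')^2\,r^{N-1}dr\geq\frac{(N-2)^2}{4}\int_0^1\phi^2\,r^{N-3}dr\qquad\mbox{for all }\phi\in X.
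\end{equation}
Let $\lambda_k=k(k+N-2)$, $k\geq0$, be the eigenvalues of $-\Delta_{S^{N-1}}$, and let $d_k$ be their multiplicities, so that $d_0=1$ and $d_1=N$. If $Y$ is a spherical harmonic of degree $k$, then $L_p(\phi Y)=(\mathcal L_k\phi)Y$, where
\[
\mathcal L_k\phi:=-\phi''-\frac{N-1}{r}\phi'+\Big(\frac{\lambda_k}{r^2}-V_p\Big)\phi.
\]
By the eigenvalues of $\mathcal L_k$ we mean the min-max values, relative to the norm of $L^2(r^{N-1}dr)$, of the form
\[
Q_k(\phi):=\int_0^1\Big[(\phi')^2+\Big(\frac{\lambda_k}{r^2}-V_p\Big)\phi^2\Big]r^{N-1}dr,
\]
which is continuous on $X$ by \eqref{Hardy}. By separation of variables, the spectrum of $L_p$ consists of the eigenvalues of the operators $\mathcal L_k$, each repeated $d_k$ times. So, if $n_k$ is the number of negative eigenvalues of $\mathcal L_k$,
\begin{equation}\label{sum}
\mathsf{m}(u_p)=n_0+Nn_1+\sum_{k\geq2}d_kn_k.
\end{equation}

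The next lemma is a form of Sturm's oscillation theorem. We include the usual proof, based on Picone's identity, because the endpoint $r=0$ is singular.

\begin{lemma}\label{lem:Sturm}
Let $w\in C^1[0,1]\cap C^2(0,1]$ solve $\mathcal L_kw=0$ in $(0,1)$. Assume that $w(1)\neq0$ and that $w$ has exactly $n$ zeros in $(0,1)$. Then $0$ is not an eigenvalue of $\mathcal L_k$, and $n_k=n$.
\end{lemma}

\begin{proof}
Let $\rho_1<\dots<\rho_n$ be these zeros, which are simple, and put $\rho_0:=0$.

\medskip
\emph{STEP 1. $0$ is not an eigenvalue.}

Let $\phi\in X$ solve $\mathcal L_k\phi=0$. With $Y$ as above, $\phi Y$ is in the kernel of $L_p$, hence in $C^1(\overline B)$, and so $\phi\in C^1[0,1]$. The Wronskian $r^{N-1}(w\phi'-w'\phi)$ is constant and vanishes at $r=0$. Since $\phi(1)=0\neq w(1)$, we get $\phi'(1)=0$, and thus $\phi\equiv0$.

\medskip
\emph{STEP 2. $n_k\geq n$.}

We may assume $n\geq1$. The functions $w_j:=w\chi_{(\rho_{j-1},\rho_j)}$, $j=1,\dots,n$, belong to $X$ and live on disjoint intervals. Integration by parts gives $Q_k(w_j)=0$, so $Q_k$ vanishes on their span. Hence the $n$-th eigenvalue is nonpositive, and by STEP 1 it is negative.

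\medskip
\emph{STEP 3. $n_k\leq n$.}

Otherwise, by density, $Q_k$ is negative definite on a subspace of $C_c^\infty(0,1)$ of dimension $n+1$. This subspace contains some $\phi\neq0$ vanishing at $\rho_1,\dots,\rho_n$. As the zeros of $w$ are simple, $\psi:=\phi/w$ belongs to $C^1_c(0,1)$, and
\[
(\phi')^2=w^2(\psi')^2+w'(w\psi^2)'.
\]
Testing $\mathcal L_kw=0$ with $w\psi^2$, we obtain $Q_k(\phi)=\int_0^1w^2(\psi')^2r^{N-1}dr\geq0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
The functions $s^au(sr)$, $s>0$, all solve the differential equation in \eqref{ode}, and differentiation at $s=1$ gives $\mathcal L_0z=0$. Differentiating \eqref{ode} in $r$ gives $\mathcal L_1u'=0$. Both $z$ and $u'$ belong to $C^1[0,1]\cap C^2(0,1]$, and $z(1)=u'(1)\neq0$. Their zeros were counted in Proposition \ref{prop:bound} and Lemma \ref{lem:derivative}. By Lemma \ref{lem:Sturm},
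\[
n_0=m,\qquad n_1=m-1,
\]
and $0$ is an eigenvalue of neither $\mathcal L_0$ nor $\mathcal L_1$.

Now let $k\geq2$, so that $\lambda_k\geq2N$. Since $p-1=\frac{4}{N-2}-(p_S-p)$, the upper bound in \eqref{range} is equivalent to $8m\eps\leq\frac1{N+1}$. Then \eqref{bound} gives
\[
r^2V_p(r)\leq\frac{N(N+2)}{(N+1)^2}\cdot\frac{(N+2)^2}{4}<\frac{(N+2)^2}{4}=\frac{(N-2)^2}{4}+2N.
\]
By \eqref{Hardy}, for every $\phi\in X\setminus\{0\}$,
\[
Q_k(\phi)\geq\int_0^1\Big[\frac{(N-2)^2}{4}+2N-r^2V_p(r)\Big]\phi^2\,r^{N-3}dr>0.
\]
So all eigenvalues of $\mathcal L_k$ are positive for $k\geq2$. Therefore $u_p$ is nondegenerate, and \eqref{sum} reduces to $\mathsf{m}(u_p)=m+N(m-1)$.
\end{proof}

\begin{remark}
The constant $\frac{N(N+2)}{4}$ in \eqref{bound} is the maximum of $p_S|x|^2U^{p_S-1}$, where $U(x)=\big(1+\frac{|x|^2}{N(N-2)}\big)^{-\frac{N-2}{2}}$ is the standard bubble. It lies below the threshold in \eqref{goal} by $\frac{N+2}{2}$. Because of this margin, the index can be computed without the limit profiles and limit eigenvalues of \cite{DIP,AG}, which are of independent interest and are not recovered here.
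\end{remark}

\end{document}
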